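\documentclass{article}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[parfill]{parskip}
\usepackage[a4paper, total={7in, 9in}]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\mat}[4]{\begin{psmallmatrix}#1&#2\\#3&#4\end{psmallmatrix}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{A short proof of the Chebotarev geodesic theorem.}
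\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Acosta Reche that closed geodesics equidistribute in the congruence classes of $\SL_2(\Z)$ with error exponent $2/3+\theta/6+\varepsilon$, where $\theta$ is a subconvexity exponent for quadratic Dirichlet $L$-functions. Unconditionally the exponent is $25/36+\varepsilon$. The argument involves no trace formula, no Hecke operators and no Rankin--Selberg or adjoint $L$-functions. The only spectral information it needs is the spectral gap.
\end{abstract}

\section{Introduction.}

\subsection{Prime geodesic theorem.}
Let $\Gamma\subset\SL_2(\Z)$ be a congruence subgroup. An element $P\in\Gamma$ with $\Tr(P)>2$ has a norm $N(P)>1$, determined by $\Tr(P)=N(P)^{1/2}+N(P)^{-1/2}$, and it is the $\nu_\Gamma(P)$-th power of a primitive element of $\Gamma$. When $-I\in\Gamma$, the prime geodesic theorem says that the sum of $\log N(P)/\nu_\Gamma(P)$ over the conjugacy classes of norm at most $X$ is asymptotic to $X$.

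The Selberg trace formula gives the error term $O(X^{3/4})$. For the modular group the exponent was lowered, up to $\varepsilon$, to $35/48$ by Iwaniec \cite{Iwa84}, to $7/10$ by Luo and Sarnak \cite{LS95}, to $71/102$ by Cai \cite{Cai02} and to $25/36$ by Soundararajan and Young \cite{SY13}. Balkanova and Frolenkov \cite{BF19a, BF19b} found other proofs of the last result. Each of these works needs cancellation in the sum $\sum_{t_j\le T}X^{it_j}$ over the spectral parameters of Maass forms. This comes from the Bruggeman--Kuznetsov formula and a mean value estimate for Rankin--Selberg $L$-functions.

\subsection{Chebotarev geodesic theorem.}
Suppose that $\Gamma\supset\Gamma(q)$, without assuming that $-I\in\Gamma$. Let $f$ be a class function on $\Gamma(q)\backslash\Gamma$, with mean value $\langle f\rangle$, and put
\[
\Psi_\Gamma(X;f):=[\{\pm I\}\Gamma:\Gamma]\sum_{\substack{\{P\}_\Gamma,\ \Tr(P)>2\\ N(P)\le X}}\frac{\log N(P)}{\nu_\Gamma(P)}\,f(P\bmod q).
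\]
Sums of this kind were studied by Sarnak \cite{Sar80} as an analogue of the Chebotarev density theorem. Acosta Reche \cite{Aco26a} showed that they satisfy the estimate of Soundararajan and Young.

His proof carries the method of Luo and Sarnak over to arbitrary level. It uses the Selberg and Bruggeman--Kuznetsov formulas in weights $0$ and $1$, bounds for Eisenstein series, a basis of Maass forms adapted to twists of newforms, the Gelbart--Jacquet lift, the Hoffstein--Lockhart bound and the spectral large sieve. He has since treated quaternion orders \cite{Aco26b} and lowered the unconditional exponent to about $0.6936$ \cite{Aco26c}. Both papers rely on the results of \cite{Aco26a}.

\subsection{Results.}
Our purpose is to prove the main theorem of \cite{Aco26a} with none of the tools just listed.

\begin{defi}\label{def:adm}
We call $\theta>0$ \emph{admissible} if there is $A>0$ such that $L(s,\chi_D)\ll D^\theta|s|^A$ on the line $\operatorname{Re}(s)=1/2$, for all fundamental discriminants $D>1$.
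\end{defi}

Definition 1.1 of \cite{Aco26a} also asks for this bound after twisting by any fixed character, so an exponent which is admissible there is admissible here. Every $\theta>1/6$ is admissible \cite{CI00, PY23}.

\begin{thm}[{\cite[Theorem 1.2]{Aco26a}}]\label{thm:main}
Let $\Gamma$ and $f$ be as above and let $\theta$ be admissible. Then
\[
\Psi_\Gamma(X;f)=\langle f\rangle X+O_{f,\theta,\varepsilon}(X^{2/3+\theta/6+\varepsilon}).
\]
In particular, the error term is $O_{f,\varepsilon}(X^{25/36+\varepsilon})$.
\end{thm}

Following \cite{Aco26b}, we call a function on $\SL_2(\Z/q\Z)$ \emph{stable} if it is invariant under conjugation by $\GL_2(\Z/q\Z)$. For a class function $f$ on $\SL_2(\Z/q\Z)$ and an integer $t\ge3$ we set
\[
\L_f(t):=\frac1{2\sqrt{t^2-4}}\sum_{\substack{\{P\}_{\SL_2(\Z)}\\ \Tr(P)=t}}f(P)\log N(P_0),
\]
where $P_0$ is the primitive element of positive trace underlying $P$.

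\begin{thm}\label{thm:average}
Let $q\ge3$, let $f$ be stable and let $\theta\le1/5$ be admissible. Then
\[
\sum_{3\le t\le Y}\L_f(t)=\langle f\rangle Y+O_{f,\theta,\varepsilon}(Y^{(1+\theta)/3+\varepsilon}).
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:average}]
The exponent $1/5$ is admissible, already by Burgess \cite{Bur63}, so we may suppose that $\theta\le1/5$. By Lemmas \ref{lem:induction} and \ref{lem:stable} below we may also suppose that $\Gamma=\SL_2(\Z)$, that $q\ge3$ and that $f$ is stable. Then $\Psi_\Gamma(X;f)=2\sum_{3\le t\le Y}\sqrt{t^2-4}\,\L_f(t)$ with $Y=X^{1/2}+X^{-1/2}$, and we sum by parts.
\end{proof}

Theorem \ref{thm:average} rests on an estimate for Kloosterman sums. For $c\ge1$ and $ad\equiv1\pmod c$ write $\gamma_c(a,d):=\mat{a}{(ad-1)/c}{c}{d}$. For an arbitrary function $f$ on $\SL_2(\Z/q\Z)$ define
\[
S_f(m,n;c):=\sum_{\substack{a,d\bmod cq\\ ad\equiv1\ (c)}}f(\gamma_c(a,d))\,e\Big(\frac{ma+nd}{cq}\Big).
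\]

\begin{thm}\label{thm:kloosterman}
Let $q\ge3$, $|f|\le1$, $N,T\ge1$ and $0<\Xi\le1/16$. Let $\ell$ be a positive integer, and let the coefficients $\beta_n$ be supported on the multiples of $\ell$ in $[N,2N]$, with $|\beta_n|\le1/n$. Let $\varphi$ be smooth and supported on $[\Xi/4,8\Xi]$, with $|x^j\varphi^{(j)}(x)|\le T^j$ for $j=0,1,2$. Put $\widetilde\varphi(s):=\int_0^\infty\varphi(x)x^{-s-1}\,dx$, and let $\varphi^*$ be the maximum of $|\widetilde\varphi(s)|$ for $0\le\operatorname{Re}(s)\le1/3$, $|\operatorname{Im}(s)|\le1$. Then
\[
\sum_n\beta_n\sum_{c\ge1}\frac{S_f(\ell,n^2/\ell;c)}{c}\,\varphi\Big(\frac nc\Big)\ll_{q,\varepsilon}\Big(\frac N\Xi\Big)^{\varepsilon}\Big(TN^{-1/2}+(T^{1/4}+\varphi^*)N^{1/2}\Big).
\]
\end{thm}

Let us describe the argument. The number $\L_f(t)$ is the value at $s=1$ of a Dirichlet series of conductor $t^2-4$, so for $t\asymp Y$ it is essentially a sum of $Y$ terms. The coefficients are periodic in $t$, and their finite Fourier transforms are the sums $S_f(\ell,n^2/\ell;c)$. We apply Poisson summation in $t$. For small $c$ we use Weil's bound. For large $c$ we first smooth the sum over $t$, at a cost controlled by $\theta$, and then use Theorem \ref{thm:kloosterman}.

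Two observations make the earlier machinery unnecessary. First, $\ell$ is the part of $n$ composed of primes dividing $q$, so it takes very few values. For fixed $\ell$, the whole sum over $n$ is a linear functional of one Poincar\'e series, and Cauchy--Schwarz can be applied without any spectral expansion. Second, the functional equation of Dirichlet $L$-functions already restricts us to $N\ll TY^\varepsilon$. In \cite{LS95, Aco26a} the corresponding restriction comes from the functional equation of the adjoint $L$-function.

\begin{remark}\upshape
The following ideas are taken from earlier work. The passage from geodesics to Zagier's series \cite{Zag77} is due to Kuznetsov and Bykovskii, see \cite{Byk94}. In level one, the expansion of its coefficients in the sums $S(1,n^2;c)$, the use of Weil's bound on them, and the use of subconvexity to remove a smoothing are all in \cite{SY13}. Lemmas \ref{lem:induction}, \ref{lem:classnumber} and \ref{lem:stable} correspond to \cite[Lemmas 2.1 and 9.1]{Aco26a} and \cite[Proposition 1.7]{Aco26b}, and we prove them in full.

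Estimates like Theorem \ref{thm:kloosterman} are usually drawn from the large sieve of Deshouillers and Iwaniec \cite{DI82}, which Luo and Sarnak applied along the squares. We use instead the resolvent method of Selberg \cite{Sel65} and Goldfeld and Sarnak \cite{GS83}, with Poincar\'e series on the group as in \cite{CPS90}. We combine it with Gallagher's device \cite{Gal67} of replacing a point value by a short integral. Narrowly supported test functions play a similar role in \cite{JN19}, and Cauchy--Schwarz is combined with the spectral gap in a related way in \cite{GM24}.
\end{remark}

\subsection{Outline of the paper.}
Section \ref{sec:reduction} reduces the problem to stable functions. Section \ref{sec:zagier} studies the Dirichlet series attached to them. Section \ref{sec:kloosterman} proves Theorem \ref{thm:kloosterman}, and Section \ref{sec:proof} deduces Theorem \ref{thm:average}. Besides the values of $\theta$ mentioned above and textbook facts, we quote three results.

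\begin{enumerate}
\item[(A)] \emph{Weil's bound} \cite[Corollary 11.12]{IK04}. The classical Kloosterman sum satisfies $S(m,n;r)\ll(m,n,r)^{1/2}r^{1/2+\varepsilon}$.

\item[(B)] \emph{Zagier's series} \cite[Proposition 3]{Zag77}. Let $\delta=Dl^2$, where $D>1$ is a fundamental discriminant. Then
\[
\sum_{c\ge1}\frac{\#\{B\bmod 2c:B^2\equiv\delta\ (4c)\}}{c^s}=\frac{\zeta(s)}{\zeta(2s)}L(s,\delta),\qquad
L(s,\delta):=L(s,\chi_D)\sum_{ab\mid l}\frac{\mu(a)\chi_D(a)}{a^s\,b^{2s-1}}.
\]
The function $(\delta/\pi)^{s/2}\Gamma(s/2)L(s,\delta)$ is entire and invariant under $s\mapsto1-s$.

\item[(C)] \emph{The spectral gap.} Let $\Omega$ be the Casimir operator on $L^2(\Gamma(q)\backslash\SL_2(\R))$, normalized to act by $1-4\lambda$ on functions of weight $0$ and Laplace eigenvalue $\lambda$. It is essentially self-adjoint on smooth vectors \cite{NS59}, and its spectrum lies in
\[
(-\infty,(7/32)^2]\cup\{1,4,9,\dots\}.
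\]
Indeed, by \cite{Bar47}, $\Omega$ acts on an irreducible unitary representation by a number $\le0$ or by the square of an integer, except on the complementary series. These contain vectors of weight $0$, and the nonzero Laplace spectrum of $\Gamma(q)$ satisfies $\lambda\ge1/4-(7/64)^2$ by Kim and Sarnak \cite{KS03}.
\end{enumerate}

The results of Weil, Zagier and Kim--Sarnak are also inputs to \cite{Aco26a}.

\subsection{Notation.}
\begin{itemize}
\item Implied constants may depend on $q$, $f$, $\theta$ and the small number $\varepsilon>0$.
\item $s=\sigma+i\tau$, $e(x)=e^{2\pi ix}$, $\widehat F(\xi)=\int_\R F(x)e(-x\xi)\,dx$ and $\Delta=t^2-4$.
\item The factorization $c=kr$ always means that $k\mid q^\infty$ and $(r,q)=1$. A bar over an integer denotes its inverse to the relevant modulus.
\item $\n(x)=\mat1x01$ and $\w_c=\mat0{-1/c}c0$.
\item $\eta$ is a fixed smooth, even, nonnegative function of integral $1$, supported on $[-1/4,1/4]$. Thus $\widehat\eta(\xi)\ge1/2$ for $|\xi|\le1/3$.
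\end{itemize}

\section{Reduction to stable functions.}\label{sec:reduction}

\begin{lem}\label{lem:induction}
There is a class function $f_1$ on $\SL_2(\Z/q\Z)$ such that $\langle f_1\rangle=\langle f\rangle$ and $\Psi_{\SL_2(\Z)}(X;f_1)=\Psi_\Gamma(X;f)$.
\end{lem}
\begin{proof}
Extend $f$ by zero and take the induced function $f_1(P)=\sum_{\gamma\in\Gamma\backslash\SL_2(\Z)}f(\gamma P\gamma^{-1})$, which has the same mean. The centralizer $C_\Gamma(P)$ is infinite cyclic if $-I\notin\Gamma$, and is $\{\pm I\}$ times an infinite cyclic group otherwise. In both cases the weight of $\{P\}_\Gamma$ in $\Psi_\Gamma$ is $2\log N(P)/[C_\Gamma(P):\langle P\rangle]$. A class $\{P'\}_\Gamma$ contained in $\{P\}_{\SL_2(\Z)}$ arises from exactly $[C_{\SL_2(\Z)}(P'):C_\Gamma(P')]$ cosets in the sum $f_1(P)$, and this index is the ratio of the two weights.
\end{proof}

From now on $\Gamma=\SL_2(\Z)$, and we replace $q$ by a multiple so that $q\ge3$. For a class function $f$ define
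\[
\rho_f(c;t):=\sum_{\substack{a\bmod c\\ a(t-a)\equiv1\ (c)}}f(\gamma_c(a,t-a)),\qquad Z_f(s;t):=\sum_{c\ge1}\frac{\rho_f(c;t)}{c^s}.
\]
The first sum runs over the matrices of trace $t$ and lower left entry $c$, up to conjugation by $\n(\Z)$. We write $\rho=\rho_1$. The substitution $B=t-2a$ in (B) shows that $Z_1(s;t)=\zeta(s)L(s,\Delta)/\zeta(2s)$ for $t\ge3$. In particular $\rho_f(c;t)\ll_t c^\varepsilon$.

\begin{lem}\label{lem:classnumber}
For $t\ge3$ we have $\L_f(t)=\zeta(2)\lim_{s\to1^+}(s-1)Z_f(s;t)$.
\end{lem}
\begin{proof}
This is Dirichlet's lattice point argument. Let $P=\mat abcd$ represent one of the finitely many classes of trace $t$. If $\gamma\in\Gamma$ has first column $(x,y)$, then the lower left entry of $\gamma^{-1}P\gamma$ is $Q(x,y)=cx^2+(d-a)xy-by^2$, a form of discriminant $\Delta$. So the contribution of $\{P\}$ to $\sum_{c'\le C}\rho_f(c';t)$ is $f(P)$ times the number of primitive vectors with $0<Q\le C$, taken modulo $\pm\langle P_0\rangle$.

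After a linear change of variables which preserves area, $Q=\sqrt\Delta\,x_1x_2$ and $P_0$ is diagonal. A fundamental domain is then given by $x_1,x_2>0$, $1\le x_1/x_2<N(P_0)$ and $x_1x_2\le C/\sqrt\Delta$. Its area is $C\log N(P_0)/(2\sqrt\Delta)$. Since primitive vectors have density $1/\zeta(2)$, we get $\sum_{c'\le C}\rho_f(c';t)=\L_f(t)C/\zeta(2)+o(C)$, and the lemma follows.
\end{proof}

For $(r,q)=1$ and any function $f$ put $f^r\mat abcd:=f\mat a{\bar rb}{rc}d$. This is conjugation by a diagonal matrix, so a class function is stable exactly when $f^r=f$ for all $r$. We have $f(\gamma_{kr}(a,d))=f^r(\gamma_k(a,d))$, and the right side depends only on $a,d$ modulo $kq$. The Chinese remainder theorem therefore gives
\begin{align}
\rho_f(kr;t)&=\rho_{f^r}(k;t)\,\rho(r;t),\label{eq:crtrho}\\
S_f(m,n;kr)&=S_{f^r}(\bar rm,\bar rn;k)\,S(\overline{kq}\,m,\overline{kq}\,n;r),\label{eq:crtS}
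\end{align}
the first for class functions and the second for all functions.

\begin{lem}\label{lem:stable}
For every class function $f$ there is a stable function $f_0$ with $\langle f_0\rangle=\langle f\rangle$ and $\Psi_\Gamma(X;f)=\Psi_\Gamma(X;f_0)+O(X^{1/2+\varepsilon})$.
\end{lem}
\begin{proof}
Decompose $f$ under the action $f\mapsto f^r$ of $(\Z/q\Z)^\times$, and let $f_0$ be the invariant component. The action preserves means, so $\langle f_0\rangle=\langle f\rangle$. It remains to bound $\Psi_\Gamma(X;f)$ when $f^r=\psi(r)f$ for a nonprincipal character $\psi$ modulo $q$. By \eqref{eq:crtrho},
\[
Z_f(s;t)=\sum_{k\mid q^\infty}\frac{\rho_f(k;t)}{k^s}\cdot\sum_{r}\frac{\psi(r)\rho(r;t)}{r^s}.
\]
The first factor converges absolutely for $\sigma>0$. By (B), the second is $L(s,\psi)L(s,\psi\chi_D)/L(2s,\psi^2)$ times a Dirichlet polynomial, where $\Delta=Dl^2$. Hence $\L_f(t)=0$ unless $\psi\chi_D$ is principal, which happens for at most one $D$. In that case $(t+\sqrt\Delta)/2$ is a unit of the fixed field $\Q(\sqrt D)$, so only $O(\log 2X)$ traces contribute. Each contributes $O(t^{1+\varepsilon})$, because $\L_f(t)\ll\L_1(t)=L(1,\Delta)\ll t^\varepsilon$.
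\end{proof}

\section{Bykovskii--Zagier series.}\label{sec:zagier}

In this section $f$ is stable, and we put $L_f(s;t):=\zeta(2s)Z_f(s;t)/\zeta(s)$.

\subsection{Functional equation.}

\begin{lem}\label{lem:fe}
Let $t\ge3$. The function $(\Delta/\pi)^{s/2}\Gamma(s/2)L_f(s;t)$ is entire, decays rapidly in vertical strips, and is invariant under $s\mapsto1-s$. Moreover $L_f(1;t)=\L_f(t)$, and $L_f(s;t)\ll t^{2\theta+\varepsilon}|s|^A$ for $\sigma=1/2$.
\end{lem}
\begin{proof}
Let $P=\mat abcd\in\Gamma$ have trace $t$, and let $u=\gcd(b,c,d-a)$. We can write $P=xI+uP'$, where $x\in\Z$ and $P'$ is an integral matrix of trace $0$ or $1$. As $\Tr(P')^2-4\det P'=\Delta/u^2$, the numbers $\Tr(P')$, $\det P'$ and $x$ depend only on $t$ and $u$. The matrix $P'$ is not scalar modulo any prime. It therefore has a cyclic vector modulo $q$, and is conjugate under $\GL_2(\Z/q\Z)$ to its companion matrix. So $f(P)$ depends only on $t$ and $u$. By M\"obius inversion, $f(P)=\sum_{v\mid u}\alpha_t(v)$ for some numbers $\alpha_t(v)\ll v^\varepsilon$.

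The map $P\mapsto v^{-1}(c,d-a,-b)$ is a bijection from the matrices of trace $t$ with $v\mid u$ to the integral binary quadratic forms of discriminant $\Delta/v^2$. Conjugation by $\n(\Z)$ shifts the middle coefficient by multiples of twice the first. Hence (B) gives
\[
L_f(s;t)=\sum_v\alpha_t(v)\,v^{-s}L(s,\Delta/v^2),
\]
where $v$ runs over the positive integers for which $\Delta/v^2$ is a discriminant. All the assertions now follow from (B), Lemma \ref{lem:classnumber} and Definition \ref{def:adm}.
\end{proof}

\subsection{Fourier expansion of the coefficients.}
For $c=kr$ define
\[
A(c;t):=\rho_f(k;t)\,\lambda(r;t),\qquad\text{where}\qquad\lambda(r;t):=\sum_{d\mid r}\mu(r/d)\rho(d;t).
\]
By \eqref{eq:crtrho} we have
\begin{equation}\label{eq:coefficients}
L_f(s;t)=\sum_{h\ge1}\frac{\kappa(h)}{h^s}\sum_{c\ge1}\frac{A(c;t)}{c^s},\qquad\text{where}\qquad\sum_{h\ge1}\frac{\kappa(h)}{h^s}:=\zeta(2s)\prod_{p\mid q}(1-p^{-s}).
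\end{equation}
The function $t\mapsto A(c;t)$ is defined on $\Z$ and has period $cq$. Let $\widehat A(c;n):=\sum_{t\bmod cq}A(c;t)e(nt/(cq))$.

\begin{lem}\label{lem:fourier}
Write $n\ne0$ as $n=\ell\nu$ with $0<\ell\mid q^\infty$ and $(\nu,q)=1$, and put $f_\nu\mat abcd:=f\mat{\bar\nu a}bc{\nu d}$. Then
\[
\widehat A(c;n)=q^{-1}S_{f_\nu}(\ell,n^2/\ell;c).
\]
\end{lem}
\begin{proof}
Write $S(1,j^2;r)=\sum_y e((y+\bar yj^2)/r)$, with $y$ running over the units modulo $r$. Substituting $j=xy$ and evaluating the Ramanujan sum, we find
\[
\frac1r\sum_{j\bmod r}S(1,j^2;r)\,e\Big(\frac{-jt}r\Big)=\frac1r\sum_{x\bmod r}\sum_{y}e\Big(\frac{y(x^2-tx+1)}r\Big)=\lambda(r;t).
\]
Also, letting $a$ run modulo $kq$ in $\rho_f(k;t)$ and putting $d=t-a$, we see that $\sum_{t\bmod kq}\rho_f(k;t)e(jt/(kq))=q^{-1}S_f(j,j;k)$. So for every integer $n$,
\begin{equation}\label{eq:Ahat}
\widehat A(kr;n)=q^{-1}S_f(\bar rn,\bar rn;k)\,S(1,(\overline{kq}\,n)^2;r).
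\end{equation}
Now let $n=\ell\nu$. The substitution $(a,d)\mapsto(\nu a,\bar\nu d)$ modulo $kq$ shows that $S_{f_\nu}(\bar r\ell,\bar r\ell\nu^2;k)=S_f(\bar rn,\bar rn;k)$. As $(\ell,r)=1$, the last factor in \eqref{eq:Ahat} equals $S(\overline{kq}\,\ell,\overline{kq}\,\ell\nu^2;r)$. Since $(f_\nu)^r=f_\nu$, the lemma follows from \eqref{eq:crtS}.
\end{proof}

\subsection{Main term.}
Let $A_0(c):=\widehat A(c;0)/(cq)$ be the mean of $A(c;t)$ over $t$. Let $L_0(s)$ be the series \eqref{eq:coefficients} with $A_0(c)$ in place of $A(c;t)$.

\begin{lem}\label{lem:mean}
The series $\sum_cA_0(c)c^{-s}$ converges absolutely for $\sigma>0$, and $L_0(1)=\langle f\rangle$.
\end{lem}
\begin{proof}
By \eqref{eq:Ahat} we have $A_0(kr)=A_0(k)\mu(r)/r$, where $A_0(k)=S_f(0,0;k)/(kq^2)\ll1$. This gives the convergence, and also
\[
L_0(1)=\prod_{p\mid q}(1+p^{-1})^{-1}\sum_{k\mid q^\infty}\frac{S_f(0,0;k)}{(kq)^2}.
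\]
Let $\Z_q=\prod_{p\mid q}\Z_p$. Haar measure on $\SL_2(\Z_q)$ is a multiple of $da\,dd\,dc/|c|$. The measure $dc/|c|$ gives the same mass to each of the sets $k\Z_q^\times$, and for $c\in k\Z_q^\times$ we have $f(\gamma_c(a,d))=f(\gamma_k(a,d))$ by stability. So the sum over $k$ is a fixed multiple of the integral of $f$, that is, $L_0(1)=C\langle f\rangle$ with $C$ independent of $f$. For $f=1$ the sum is $\sum_kk^{-1}\prod_{p\mid k}(1-p^{-1})=\prod_{p\mid q}(1+p^{-1})$. Hence $C=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:kloosterman}.}\label{sec:kloosterman}

In this section $f$ is any function with $|f|\le1$, and implied constants depend only on $q$ and $\varepsilon$. Write $G=\SL_2(\R)$, $\Lambda=\Gamma(q)$ and $\Lambda_\infty=\n(q\Z)$, and let $\|\cdot\|$ be the norm of $L^2(\Lambda\backslash G)$. We abbreviate $m=n^2/\ell$ and $M=N^2/\ell$, so that $M\le m\le4M$. There are at most $2N/\ell$ values of $n$.

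In \eqref{eq:crtS}, bound the first factor trivially by $q^2k$ and the second by (A). Since $\sum_{k\mid q^\infty}k^{-1/2}$ converges, we obtain
\begin{equation}\label{eq:weil}
\sum_{c\le C}\frac{|S_f(m_1,m_2;c)|}c\ll C^{1/2}(C|m_1|)^\varepsilon\qquad(m_1\ne0).
\end{equation}
Fix a smooth function $\chi$ which is $0$ on $(0,1/2]$ and $1$ on $[1,\infty)$. We shall study
\[
\K(s):=\sum_n\beta_n\sum_{c\ge1}\frac{S_f(\ell,m;c)}c\Big(\frac nc\Big)^s\int_1^2\chi\Big(\frac c{vn}\Big)\,dv.
\]
By \eqref{eq:weil} this converges absolutely for $\sigma>1/2$. The integral equals $1$ when $n/c\le1/2$. By Mellin inversion, the sum in Theorem \ref{thm:kloosterman} is therefore
\begin{equation}\label{eq:mellin}
\frac1{2\pi i}\int_{(3/4)}\widetilde\varphi(s)\K(s)\,ds.
\end{equation}
We will move the line of integration to the polygonal path $\C$ through $\varepsilon-i\infty$, $\varepsilon-i$, $1/3$, $\varepsilon+i$, $\varepsilon+i\infty$. Let $\D_0$ be the closed region between $\C$ and the line $\sigma=3/4$. It is contained in
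\[
\D:=\{0<\sigma<2\}\setminus\big((0,7/32]\cup\{1\}\big).
\]

\subsection{A Poincar\'e series.}
An element $g\in G$ with lower left entry $c>0$ can be written uniquely as $g=\n(x)\w_c\n(u)$, where $x=a/c$ and $u=d/c$. Put $z=c/\sqrt\ell$ and $\vartheta=z\partial_z$. In these coordinates, the right derivatives along $\mat0100$, $\mat100{-1}$ and $\mat0010$ are
\[
E_+=\partial_u,\qquad E_0=\vartheta-2u\partial_u,\qquad E_-=u\vartheta-u^2\partial_u-\frac{\partial_x}{\ell z^2}.
\]
Hence
\begin{equation}\label{eq:casimir}
\Omega=(E_0+1)^2+4E_-E_+=(\vartheta+1)^2-\frac{4\,\partial_x\partial_u}{\ell z^2}.
\end{equation}
Define a smooth function on $\Lambda_\infty\backslash G$ by $p_s(g):=e(\ell x/q)\,z^{-1-s}\chi(z)\eta(u)$ for $c>0$, and by $p_s(g):=0$ for $c\le0$. Let
\[
U_s:=\PP p_s,\qquad\text{where}\qquad\PP p(g):=\sum_{\gamma\in\Lambda_\infty\backslash\SL_2(\Z)}f(\gamma)\,p(\gamma g).
\]

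\begin{lem}\label{lem:resolvent}
The series $U_s$ converges absolutely for $\sigma>1$. For $j=0,1$, the map $s\mapsto E_-^jU_s$ extends from $1<\sigma<2$ to a holomorphic function $U_{j,s}$ on $\D$ with values in $L^2(\Lambda\backslash G)$. For $s\in\D_0$ we have $\|U_{j,s}\|\ll\ell(1+|s|)^j$.
\end{lem}
\begin{proof}
Suppose that $p$ is supported on $z\ge1/2$, $|u|\le1$, and that $|p|\le z^{-2-\delta}$ with $\delta>0$. We claim that $\PP p\ll_\delta\ell$ uniformly on $G$. The bottom rows of the matrices $\gamma g$ run $q$ times over the primitive vectors of a lattice of covolume $1$. Those of length at most $R$ make angles at least $R^{-2}$ with each other, unless they are proportional, so there are $O(1+R^2)$ of them. On the support of $p$ the bottom row has length $\asymp z\sqrt\ell$. The claim follows by summing over dyadic ranges of $z$.

For $\sigma>1$ the claim applies, up to constants, to $p_s$ and all its right derivatives. So $U_s$ is a smooth vector of $L^2(\Lambda\backslash G)$. By \eqref{eq:casimir},
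\[
(\Omega-s^2)p_s=e(\ell x/q)\,z^{-1-s}\Big(\eta(u)\,(\vartheta^2-2s\vartheta)\chi(z)-\frac{8\pi i}{qz^2}\,\chi(z)\eta'(u)\Big).
\]
The first term in the bracket vanishes for $z\ge1$. Thus $E_-^j(\Omega-s^2)p_s\ll(1+|s|)^{j+1}z^{-3}$ throughout $0<\sigma<2$. By the claim, the Poincar\'e series of this function is holomorphic in that strip, with norm $O(\ell(1+|s|)^{j+1})$. Since $\Omega$ commutes with $E_-$, the extension is given by
\[
U_{j,s}:=(\Omega-s^2)^{-1}\,\PP\big(E_-^j(\Omega-s^2)p_s\big).
\]
By (C), the resolvent is holomorphic on $\D$, and its norm is the reciprocal of the distance from $s^2$ to the spectrum. As $\operatorname{Im}(s^2)=2\sigma\tau$, this distance is $\gg1+|s|$ on $\D_0$.
\end{proof}

\subsection{The series $\K(s)$ as an inner product.}
For $v>0$ and $x,y\in\R$ put
\[
g_m(x,v,y):=\n(x)\begin{pmatrix}1/\delta&0\\0&\delta\end{pmatrix}\begin{pmatrix}1&0\\y&1\end{pmatrix},\qquad\delta=v\sqrt m.
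\]
This matrix has bottom row $(\delta y,\delta)$ and upper right entry $\delta x$. The Haar measure $dg=db\,dc\,dd/|d|$ becomes $mv\,dx\,dv\,dy$.

Let $1<\sigma<2$. We have $\gamma_c(a,d)\,g_m(x,v,0)=\n(a/c)\,\w_{c/\delta}\,\n(\delta^2(x+d/c))$, and at this point $z=c/(vn)$. The cosets in $U_s$ with a given $c\ge1$ are indexed by $a\bmod cq$ and $d\in\Z$, while those with $c\le0$ contribute nothing. Splitting $d$ into classes modulo $cq$ and unfolding, we get the exact formula
\begin{equation}\label{eq:fouriercoefficient}
\int_0^qU_s(g_m(x,v,0))\,e\Big(\frac{-mx}q\Big)dx=\frac nm\,v^{s-1}\,\widehat\eta\Big(\frac1{qv^2}\Big)\sum_{c\ge1}\frac{S_f(\ell,m;c)}c\Big(\frac nc\Big)^s\chi\Big(\frac c{vn}\Big).
\end{equation}
To turn this into an integral over $G$, we use the identity
\begin{equation}\label{eq:gallagher}
F(0)=\int_0^{1/T}\big(TF(y)+(Ty-1)F'(y)\big)\,dy
\end{equation}
with $F(y)=U_s(g_m(x,v,y))$, for which $F'(y)=E_-U_s(g_m(x,v,y))$. Here $T\ge1$ is arbitrary; note that $\K(s)$ does not depend on it.

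For $j=0,1$ define $h_m=h_{m,j,s}$ on $G$ by
\[
h_m(g_m(x,v,y)):=e\Big(\frac{-mx}q\Big)\frac{v^{-s}(Ty-1)^j}{\widehat\eta(1/(qv^2))}\qquad(x\in\R,\ 1\le v\le2,\ 0\le y\le1/T),
\]
and by $h_m=0$ elsewhere. Put
\[
b_n:=\frac{T\beta_n}n,\qquad Q_{j,s}(g):=\sum_{\gamma\in\Lambda_\infty\backslash\Lambda}\ \sum_nb_n\,h_m(\gamma g).
\]
Each $h_m$ is bounded and compactly supported modulo $\Lambda_\infty$, so $Q_{j,s}$ is an entire function of $s$ with values in $L^2(\Lambda\backslash G)$. Solve \eqref{eq:fouriercoefficient} for the sum over $c$, integrate over $1\le v\le 2$, apply \eqref{eq:gallagher} and sum against $\beta_n$. Folding the resulting integral over $\Lambda_\infty\backslash G$ gives
\begin{equation}\label{eq:inner}
\K(s)=\sum_{j=0,1}T^{-j}\int_{\Lambda\backslash G}U_{j,s}(g)\,Q_{j,s}(g)\,dg.
\end{equation}
The right side is holomorphic on $\D$, and $\D\cap\{\sigma>1/2\}$ is connected. So \eqref{eq:inner} continues $\K$ to $\D$, and Lemma \ref{lem:resolvent} gives
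\begin{equation}\label{eq:cs}
\K(s)\ll\Big(1+\frac{|s|}T\Big)\,\ell\,\big(\|Q_{0,s}\|+\|Q_{1,s}\|\big)\qquad(s\in\D_0).
\end{equation}

\subsection{Mean square estimate.}

\begin{lem}\label{lem:meansquare}
For $s\in\D_0$ we have $\K(s)\ll(1+|s|)N^{1/2+\varepsilon}$. For every $T\ge1$ we have
\[
\int_{1\le|\tau|\le T}|\K(\varepsilon+i\tau)|^2\,d\tau\ll\frac{T^2}N+T^{1/2}N^{1+\varepsilon}.
\]
\end{lem}
\begin{proof}
Let $\iota$ be the indicator function of the identity in $\SL_2(\Z/q\Z)$, and write $m'=n'^2/\ell$. We unfold $\|Q_{j,s}\|^2$ and group the terms by double cosets of $\Lambda_\infty$. Since $q\ge3$, only the identity coset has $c=0$, and there the integral over $x$ forces $m=m'$. Inversion shows that the terms with $c<0$ are the complex conjugates of those with $c>0$. Using $\gamma_c(a,d)=\n(a/c)\w_c\n(d/c)$, we obtain
\[
\|Q_{j,s}\|^2=\sum_n|b_n|^2\int_{\Lambda_\infty\backslash G}|h_m|^2\,dg+2\operatorname{Re}\sum_{n,n'}b_n\overline{b_{n'}}\sum_{c\ge1}S_\iota(-m,-m';c)\int_Gh_m(\w_cg)\overline{h_{m'}(g)}\,dg.
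\]
The first integral is $O(M/T)$.

Consider a point $g=g_{m'}(x,v',y)=\mat{a'}{b'}{c'}{d'}$ in the support of the last integrand. The bottom row of $\w_cg$ is $(ca',cb')$. Hence $cb'=v\sqrt m$ for some $v\in[1,2]$, and $0\le a'\le b'/T$. Also $c'\ge0$ and $d'=v'\sqrt{m'}$. It follows that
\[
1=a'd'-b'c'\le\frac{b'd'}T\le\frac{16M}{cT},
\]
so only $c\le16M/T$ occur. Since $b'=xv'\sqrt{m'}$, we may use $v$ as a variable in place of $x$, and then $dg=c^{-1}\sqrt{mm'}\,dv\,dv'\,dy$ with $0\le y\le1/T$. The integrand is $v^{-s}v'^{-\bar s}$ times a bounded function independent of $s$.

For a positive measure $\m$ on $\D_0$ of finite mass $|\m|$, put
\[
J(\m):=\int_1^2\!\!\int_1^2\Big|\int v^{-s}v'^{-\bar s}\,d\m(s)\Big|\,dv\,dv'.
\]
Using $|b_n|\le T/N^2$ and \eqref{eq:weil}, we conclude that
\[
\ell^2\int\|Q_{j,s}\|^2\,d\m(s)\ll\ell^2\,\frac{T^2}{N^4}\,\frac MT\Big(\frac N\ell|\m|+\frac{N^{2+\varepsilon}}{\ell^2}\Big(\frac MT\Big)^{1/2}J(\m)\Big)\ll\frac TN|\m|+T^{1/2}N^{1+\varepsilon}J(\m).
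\]
We insert this in \eqref{eq:cs}. For the first assertion, take $T=1$ and let $\m$ be a point mass. For the second, take $d\m=e^{-\tau^2/T^2}d\tau$ on the half-lines $\sigma=\varepsilon$, $|\tau|\ge1$. Then $|\m|\ll T$. Completing the Gaussian integral shows that the inner integral in $J(\m)$ is $O(1+T\exp(-\frac14T^2\log^2(v/v')))$, so $J(\m)\ll1$.
\end{proof}

\subsection{Conclusion of the proof.}
The first bound of Lemma \ref{lem:meansquare} and the rapid decay of $\widetilde\varphi$ allow us to move the line in \eqref{eq:mellin} to $\C$. The same bound shows that the part of $\C$ with $|\tau|\le1$ contributes $O(\varphi^*N^{1/2+\varepsilon})$. Plancherel's theorem, applied to $\varphi$ and $(x\partial_x)^2\varphi$, gives
\[
\int_\R|\widetilde\varphi(\varepsilon+i\tau)|^2\Big(1+\frac{|\tau|}T\Big)^4d\tau\ll\Xi^{-2\varepsilon}.
\]
Split the rest of $\C$ into the range $1\le|\tau|\le T$, indexed by $j=0$, and the ranges $2^{j-1}T<|\tau|\le2^jT$ for $j\ge1$. By Cauchy--Schwarz and Lemma \ref{lem:meansquare}, applied with $2^jT$ in place of $T$, the $j$-th range contributes
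\[
\ll2^{-j}\,\Xi^{-\varepsilon}\big(TN^{-1/2}+T^{1/4}N^{1/2+\varepsilon}\big).
\]
Summing over $j$ proves Theorem \ref{thm:kloosterman}. \qed

\section{Proof of Theorem \ref{thm:average}.}\label{sec:proof}

Let $f$ be stable, let $Y$ be large and put $R:=Y^{(1+\theta)/3}$. We write $a\preccurlyeq b$ for $a\ll Y^{O(\varepsilon)}b$. It is enough to show that
\begin{equation}\label{eq:goal}
\sum_{t\in\mathcal I}\big(\L_f(t)-\langle f\rangle\big)\preccurlyeq R\qquad\text{for every interval }\mathcal I\subset[Y,2Y].
\end{equation}

\subsection{Approximate functional equation.}
Integrate $(\Delta/\pi)^{s/2}\Gamma(s/2)L_f(s;t)/(s-1)$ along the lines $\sigma=2$ and $\sigma=-1$. By Lemma \ref{lem:fe} this gives
\[
\L_f(t)=\frac1{2\pi i}\int_{(2)}L_f(s;t)\,\Delta^{(s-1)/2}\,\mathcal G(s)\,ds,\qquad\mathcal G(s):=\pi^{-s/2}\Gamma\Big(\frac s2\Big)\frac{2s-1}{s(s-1)}.
\]
In the same integral with $L_0(s)$ in place of $L_f(s;t)$, move the line to $\sigma=\varepsilon$. The factor $2s-1$ cancels the pole of $\zeta(2s)$, so by Lemma \ref{lem:mean} the result is $\langle f\rangle+O(t^{-1+\varepsilon})$. Subtracting, we get
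\[
\L_f(t)-\langle f\rangle=\sum_{h,c}\frac{\kappa(h)\big(A(c;t)-A_0(c)\big)}{hc}\,\omega\Big(\frac{hc}{\sqrt\Delta}\Big)+O(t^{-1+\varepsilon}),\qquad\omega(x):=\frac1{2\pi i}\int_{(2)}\mathcal G(s)x^{1-s}\,ds.
\]
Moving the line shows that $x^j\omega^{(j)}(x)\ll_{j,C}(1+x)^{-C}$ for all $j$ and $C$.

Insert a smooth dyadic partition of unity $\sum_Vw(hc/V)=1$, with $w$ supported on $[1/2,2]$. Since $A(c;t)\ll c^{1+\varepsilon}$ uniformly in $t$, the terms with $V>Y^{1+\varepsilon}$ are negligible. For $Y\le t\le2Y$, the function $y\mapsto w(y)\omega(Vy/\sqrt\Delta)$ and $Y$ times its derivative in $t$ have bounded $y$-derivatives of every order. By partial summation in $t$, \eqref{eq:goal} therefore reduces to the bound $\S\preccurlyeq R$ for the sums
\[
\S:=\sum_{t\in\mathcal I}B(t),\qquad B(t):=\sum_{h,c}\frac{\kappa(h)\big(A(c;t)-A_0(c)\big)}{hc}\,W\Big(\frac{hc}V\Big).
\]
Here $\mathcal I\subset[Y,2Y]$ is any interval, $1\le V\le Y^{1+\varepsilon}$, and $W$ is supported on $[1/2,2]$ with $W^{(j)}\ll_j1$.

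\subsection{Two bounds for a dyadic block.}

\begin{prop}\label{prop:block}
We have $\S\preccurlyeq V^{1/2}$. For $Y^{1/3}\le H\le Y$ we also have
\[
\S\preccurlyeq\frac{HY^{2\theta}}{V^{1/2}}+\frac Y{(HV)^{1/2}}+\frac{Y^{1/4}V^{1/2}}{H^{3/4}}+Y^{1/3}.
\]
\end{prop}
\begin{proof}
Choose $Y_1\le Y_2$ in $\frac12+\Z$, both in $[Y-1,2Y+1]$, such that $[Y_1,Y_2]$ and $\mathcal I$ contain the same integers. For $1\le H\le Y$ let $F$ be the convolution of the indicator function of $[Y_1,Y_2]$ with $H^{-1}\eta(\cdot/H)$. Put $\S_H:=\sum_tF(t)B(t)$ and
\[
\Phi(x):=\frac xq\,\widehat F\Big(\frac xq\Big)=\frac{e(-Y_1x/q)-e(-Y_2x/q)}{2\pi i}\;\widehat\eta\Big(\frac{Hx}q\Big).
\]
Since $Y_2-Y_1\in\Z$, we have $\sum_tF(t)=\widehat F(0)$. So when we apply Poisson summation modulo $cq$, the zero frequency cancels the contribution of $A_0(c)$ exactly. With $n=\ell\nu$ as in Lemma \ref{lem:fourier}, we obtain
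\begin{equation}\label{eq:poisson}
\S_H=\frac1q\sum_{h\le2V}\frac{\kappa(h)}h\sum_{n\ne0}\frac1n\sum_{c\ge1}\frac{S_{f_\nu}(\ell,n^2/\ell;c)}c\,W\Big(\frac{hc}V\Big)\Phi\Big(\frac nc\Big).
\end{equation}
Note that $\sum_{h\le2V}|\kappa(h)|h^{-1/2}\preccurlyeq1$.

We have $\S=\S_1$, because $\eta$ is supported on $[-1/4,1/4]$. The first bound follows from \eqref{eq:poisson}, \eqref{eq:weil} and the decay of $\widehat\eta$.

Now let $H\ge Y^{1/3}$. The function $F$ differs from the indicator function of $\mathcal I$ at $O(H)$ integers, all in $[Y/2,3Y]$. For these $t$, apply Mellin inversion to $W$, using Lemma \ref{lem:fe} on the line $\sigma=1/2$ for $L_f$, and absolute convergence on $\sigma=1/2+\varepsilon$ for $L_0$. This gives $B(t)\preccurlyeq Y^{2\theta}V^{-1/2}$, and so
\[
\S-\S_H\preccurlyeq HY^{2\theta}V^{-1/2}.
\]

It remains to estimate \eqref{eq:poisson}. Fix $h$ and put $V'=V/h$. The terms with $|n|>Y^\varepsilon V'/H$ are negligible. We split the others according to the sign of $n$, the value of $\ell$, the class of $\nu$ modulo $q$, and a dyadic range $N\le|n|<2N$ with $1\le N\le Y^\varepsilon V'/H$. There are $\preccurlyeq1$ pieces, and $f_\nu$ is fixed on each of them. Put
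\[
\Xi:=N/V'\le Y^\varepsilon/H\le1/16,\qquad T:=1+\Xi Y.
\]
On a given piece $|n|/c\in[\Xi/2,4\Xi]$. Fix a smooth function $w_1$ supported on $[1/4,8]$ and equal to $1$ on $[1/2,4]$. We separate the variables by writing
\[
W(c/V')=\int_\R W^*(\xi)\,(V'/|n|)^{i\xi}\,(|n|/c)^{i\xi}\,d\xi,
\]
where $W^*$ decays rapidly. For each $\xi$ we are left with a sum as in Theorem \ref{thm:kloosterman}, with the test function
\[
\varphi(x)=w_1(x/\Xi)\,x^{i\xi}\,\Phi(\pm x).
\]
It satisfies $x^j\varphi^{(j)}(x)\ll(1+|\xi|)^jT^j$. To estimate $\varphi^*$, we use $\Phi(x)\ll|x|Y$ if $\Xi Y\le1$, and otherwise integrate by parts once against each exponential. This gives
\[
\varphi^*\ll(1+|\xi|)\,\Xi^{-1/3}\min\big(\Xi Y,(\Xi Y)^{-1}\big)\ll(1+|\xi|)\,Y^{1/3}/T.
\]
The powers of $1+|\xi|$ are absorbed by $W^*$. By Theorem \ref{thm:kloosterman}, the piece is therefore
\[
\preccurlyeq TN^{-1/2}+T^{1/4}N^{1/2}+Y^{1/3}N^{1/2}/T.
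\]
We have $N\preccurlyeq V'/H$ and $T\preccurlyeq Y/H$, so
\[
TN^{-1/2}\le1+\frac{YN^{1/2}}{V'}\preccurlyeq1+\frac{h^{1/2}Y}{(HV)^{1/2}},\qquad T^{1/4}N^{1/2}\preccurlyeq\frac{Y^{1/4}V^{1/2}}{H^{3/4}}.
\]
Finally $N=\Xi V'\le Y^\varepsilon T$, so the third term is $\preccurlyeq Y^{1/3}$. Summing over the pieces and over $h$ completes the proof.
\end{proof}

\subsection{Choice of parameters.}
If $V\le R^2$, the first bound of Proposition \ref{prop:block} gives $\S\preccurlyeq R$. If $R^2<V\le Y^{1+\varepsilon}$, we use the second bound with $H:=RV^{1/2}Y^{-2\theta}$. Since $0<\theta\le1/5$, we have $Y^{2/5}\le H\le Y^{5/6+\varepsilon}$, so this choice is allowed. The first term equals $R$ and the last is at most $R$. The other two are
\[
\frac Y{(HV)^{1/2}}=\frac{Y^{1+\theta}}{R^{1/2}V^{3/4}}\le\frac{Y^{1+\theta}}{R^2}=R,\qquad\frac{Y^{1/4}V^{1/2}}{H^{3/4}}=Y^{5\theta/4}V^{1/8}\preccurlyeq Y^{1/8+5\theta/4}\le R,
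\]
where the last inequality holds because $\theta\le5/22$. This proves \eqref{eq:goal}, and with it Theorems \ref{thm:average} and \ref{thm:main}. \qed

\end{document}
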